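\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{Number}[theorem]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
 {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\con}{{\sf con}}
\newcommand{\vtx}[1]{\mathbf{#1}}
\newcommand{\ball}{\mathcal{B}}

\title{Scale groups in simple groups and in boundary-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every scale group is shown to arise from an element of a compactly generated, simple, totally disconnected, locally compact group, which disproves a conjecture of Willis. For closed groups acting $2$-transitively on the boundary of a thick locally finite tree, the fixator of a line is shown to be infinite, which solves a problem of Caprace and De~Medts. It is also shown that the closures of the Grigorchuk and Gupta-Sidki groups do not come from end stabilisers in such groups.
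\end{abstract}
{\bf Classification:} Primary 20E08; Secondary 22D05, 20B22, 20E32

\section{Introduction}

A \emph{scale group} is a closed, vertex-transitive group of isometries of the regular tree $T_{q+1}$ that fixes an end. Willis shows in \cite{Scale} that scale groups correspond to closed self-replicating groups and, building on \cite{BW}, that they are precisely the groups obtained from elements $x$ of totally disconnected, locally compact (t.d.l.c.) groups with $s(x^{-1})>1$. The ambient group used to recover a scale group $P$ is $P$ itself. The present article examines what becomes of these correspondences when the ambient group is required to be simple, or to be $2$-transitive on the boundary of the tree.

Simplicity turns out to impose no restriction. Theorem~\ref{thm:simple} shows that \emph{every scale group is obtained from an element of a compactly generated, abstractly simple t.d.l.c.\ group}. This answers \cite[Question~5.6]{Scale}. It also disproves \cite[Conjecture~5.7]{Scale}, which predicts that scale groups obtained from such groups are never virtually regular on the boundary. The proof is short. It applies Smith's construction \cite{Smith} to a subgroup of a wreath product, a device due to Castellano \emph{et al.}\ \cite[Lemma~3.3]{CFG}, and then computes tidy subgroups.

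Willis's conjecture was modelled on one of Caprace and De~Medts for groups $2$-transitive on the boundary of a tree, and there the prediction is correct. Theorem~\ref{thm:line} shows that \emph{in every closed group acting $2$-transitively on the boundary of a thick locally finite tree, the fixator of a line is infinite}. This solves the problem posed in \cite[\S3.5]{CDM}, and proves the assertion that \cite[\S5]{Scale} records as a consequence of \cite[Conjecture~6.1]{CDM}. A counterexample would have closed contraction groups. Groups with closed contraction groups have been classified when the contraction groups are torsion-free \cite{CDM} or abelian \cite{CG}, and the theorem was known in those cases. With no such hypothesis, Theorem~\ref{thm:nilpotent} shows that a closed contraction group is nilpotent and that the whole group is locally pro-$p$. Corollary~\ref{cor:orbits} shows that the fixator of a line then has an infinite orbit through every third end.

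The self-replicating groups of Grigorchuk and of Gupta and Sidki lie at the opposite extreme, because their boundary stabilisers are large. The scale group of the Grigorchuk group is studied in \cite{GS}, and \cite[Question~5.4]{Scale} asks whether the closures of these groups come from end stabilisers in $2$-transitive groups. The criteria in \cite{BM,Radu,Reid} are phrased in terms of local actions and leave this undecided. Theorem~\ref{thm:branch} shows that \emph{the answer is negative for the Grigorchuk group and for every Gupta-Sidki $p$-group}.

Section~\ref{sec:background} collects the facts needed about scale groups and boundary-transitive groups. Simple groups are treated in Section~\ref{sec:simple}, contraction groups and fixators of lines in Section~\ref{sec:lines}, and self-replicating groups in Section~\ref{sec:branch}. A complete description of end stabilisers is not obtained, and the article ends with the questions that remain.

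Notation follows \cite{Scale}. Vertices are written in bold, $\partial T$ is the set of ends of the tree $T$, and $T_{q,q}$ is the rooted tree of finite strings in $\{0,\dots,q-1\}$. The ball with centre $\vtx{v}$ and radius $r$ is $\ball(\vtx{v},r)$. A tree is \emph{thick} if all valencies are at least $3$. The \emph{fixator} of a set of vertices is its pointwise stabiliser. For a group $P$ fixing an end, $P^{(e)}$ is its subgroup of elliptic elements. The letter $p$ always denotes a prime.

\section{Scale groups and boundary-transitive groups}
\label{sec:background}

This section recalls the two ways in which scale groups will be found inside larger groups.

\subsection{The scale group of an element}

For an element $x$ and a compact open subgroup $V$ of a t.d.l.c.\ group $G$, put
$$
V_\pm=\bigcap_{n\ge0}x^{\pm n}Vx^{\mp n}\quad\mbox{and}\quad V_{--}=\bigcup_{n\in\mathbb Z}x^nV_-x^{-n}.
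$$
The subgroup $V$ is \emph{tidy} for $x$ if $V=V_+V_-$ and $V_{--}$ is closed, and then $s(x^{-1})=[V_-:xV_-x^{-1}]$. If this number, $q$, exceeds $1$, then the coset spaces $V_{--}/x^nV_-x^{-n}$, $n\in\mathbb Z$, are the horospheres of a tree $T_{q+1}$ whose edges are given by inclusion of cosets. The group $V_{--}\rtimes\langle x\rangle$ acts on this tree and its image is a scale group, see \cite[Theorem~4.1 and \S4.1]{Scale}. Denote the image by $P(G,x,V)$.

A scale group $P$ fixing $\omega$ is \emph{virtually regular} if the stabiliser in $P^{(e)}$ of an end $\eta\ne\omega$ is finite. (The stabiliser in $P$ always contains a translation.) For instance, $\mathbb Q_p\rtimes\langle p\rangle$ acting on $T_{p+1}$ is virtually regular.

\subsection{Groups $2$-transitive on the boundary}
\label{sec:standing}

Let $T$ be a thick locally finite tree and let $G\le\Isom(T)$ be closed and $2$-transitive on $\partial T$. The facts in the next two paragraphs will be used freely.

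\begin{numba}
Every vertex stabiliser is transitive on $\partial T$, and $G$ is transitive on each of the two classes, or \emph{types}, in the bipartition of the vertices \cite[Lemmas~2.1 and~2.2]{Radu}. Denote the two valencies by $q_0+1$ and $q_1+1$.

If $x\in G$ is a translation with repelling end $\xi$, then
$$
U_\xi=\con(x)=\{g\in G\mid x^ngx^{-n}\to1\mbox{ as }n\to\infty\}
$$
depends only on $\xi$. It is a normal subgroup of $G_\xi$, consists of elliptic elements, and is transitive on $\partial T\setminus\{\xi\}$. If $U_\xi$ is closed, then it is sharply transitive on that set and the fixator in $G$ of every half-tree is trivial. See \cite[Lemma~2.3, Proposition~2.5 and Lemma~2.8]{CDM}.
\end{numba}

\begin{numba}
\label{num:opposite}
Call two ends \emph{opposite at $\vtx{v}$} if the line joining them contains $\vtx{v}$. If $\zeta$ and $\zeta'$ are both opposite to $\xi$ at $\vtx{v}$, then an element of $U_\xi$ sending $\zeta$ to $\zeta'$ fixes $\vtx{v}$, because it preserves the horospheres of $\xi$. Hence $G_{\vtx{v}}$ is transitive on ordered pairs of ends opposite at $\vtx{v}$. In particular, a line may be reflected in any of its vertices, and so translated by distance~$2$.

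Fix a line $\{\vtx{v}_n\}_{n\in\mathbb Z}$ that tends to $\omega$ as $n\to-\infty$ and to $\eta$ as $n\to\infty$, and fix $x\in G$ with $x.\vtx{v}_n=\vtx{v}_{n+2}$. Let $M$ be the fixator of this line and $K=G_{\vtx{v}_0}$, and let $K_n$ be the fixator of $\ball(\vtx{v}_0,n)$. Write $T_{\vtx{v}}$ for the half-tree of vertices $\vtx{w}$ with $\vtx{v}\in[\vtx{w},\omega)$.
\end{numba}

\begin{lemma}
\label{lem:closed}
If $M$ is finite, then $U_\omega$ is closed.
\end{lemma}
\begin{proof}
Transitivity of $U_\omega$ gives $G_\omega^{(e)}=U_\omega M$. Thus $U_\omega$ is a Borel subgroup of finite index in the closed group $G_\omega^{(e)}$. It has positive Haar measure there, and so is open and closed.
\end{proof}

The next lemma is a form of \cite[Lemma~4.1]{CDM}.

\begin{lemma}
\label{lem:uniform}
Suppose that $U_\omega$ is closed. For each $r$ there is $\ell$ such that, for all $\xi$ and $\vtx{v}$, the group $U_\xi\cap G_{\vtx{v}}$ fixes $\ball(\vtx{w},r)$ whenever $\vtx{w}\in[\vtx{v},\xi)$ and $d(\vtx{v},\vtx{w})\ge\ell$.
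\end{lemma}
\begin{proof}
The compact groups $U_\omega\cap G_{\vtx{v}_n}$ decrease with $n$ and have intersection $U_\omega\cap G_\eta=\{1\}$. Hence they fix $\ball(\vtx{v}_0,r)\cup\ball(\vtx{v}_1,r)$ for all $n$ at least some $\ell$. Every triple $(\xi,\vtx{w},\vtx{v})$ as in the statement is moved by an element of $G$ to $(\omega,\vtx{v}_i,\vtx{v}_n)$ with $i\in\{0,1\}$ and $n\ge\ell$.
\end{proof}

\section{Tree representations from simple groups}
\label{sec:simple}

The following part of \cite[Theorem~1]{Smith} is needed. Let $L\le\Sym(X)$ be closed, compactly generated, transitive and generated by its point stabilisers, with these stabilisers compact and $|X|>1$. Then there is a closed group $\mathcal U(L,\Sym(3))$ of isometries of the $(|X|,3)$-biregular tree, with local actions $L$ and $\Sym(3)$, that is non-discrete, locally compact, compactly generated and abstractly simple.

\begin{theorem}
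\label{thm:simple}
Let $P$ be a scale group acting on $T_{q+1}$. There are a compactly generated, abstractly simple t.d.l.c.\ group $G$, an element $x\in G$ with $s(x^{-1})=q$, and a subgroup $V$ tidy for $x$, such that $P(G,x,V)=P$ under a suitable identification of the trees.
\end{theorem}
\begin{proof}
Choose $x_0\in P$ translating a line $\{\vtx{u}_n\}_{n\in\mathbb Z}$ by $x_0.\vtx{u}_n=\vtx{u}_{n+1}$, with the fixed end of $P$ repelling. Put $W=P_{\vtx{u}_0}$ and let $W_0$ be the fixator in $P$ of this line. Let $\beta$ be the Busemann function with $\beta(\vtx{u}_n)=n$, and let $\delta:P\to\mathbb Z$ be the homomorphism with $\beta(g.\vtx{u})=\beta(\vtx{u})+\delta(g)$. Define
\begin{align*}
L&=\{(g_1,g_2,g_3)\in P^3\mid \delta(g_1)+\delta(g_2)+\delta(g_3)=0\}\rtimes\Sym(3),\\
X&=\{(\vtx{w}_1,\vtx{w}_2,\vtx{w}_3)\mid\beta(\vtx{w}_1)+\beta(\vtx{w}_2)+\beta(\vtx{w}_3)=0\}.
\end{align*}
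The action of $L$ on $X$ is transitive. It is faithful because any two coordinates of a point of $X$ may be chosen freely. The stabiliser of $(\vtx{u}_0,\vtx{u}_0,\vtx{u}_0)$ is the compact open subgroup $W^3\rtimes\Sym(3)$. Hence $L$ is closed in $\Sym(X)$ and its topology is the permutation topology.

Put $y=(x_0,x_0^{-1},1)$. Since $P^{(e)}=\bigcup_n x_0^nWx_0^{-n}$, the group $L$ is generated by $W^3\rtimes\Sym(3)$ and $y$, and the normal subgroup generated by the point stabilisers contains $(P^{(e)})^3$. The quotient by $(P^{(e)})^3$ is $\Lambda\rtimes\Sym(3)$, where $\Lambda$ is the group of integer triples with sum $0$. This quotient is normally generated by $\Sym(3)$, because the commutator of $(1,0,-1)$ with the transposition $(1\,2)$ is $\pm(1,-1,0)$. Therefore $L$ is generated by its point stabilisers, and Smith's theorem applies to $G=\mathcal U(L,\Sym(3))$.

Let $O\le G$ be the stabiliser of a vertex of valency $|X|$. It is open, and the local action is a continuous surjection $\pi:O\to L$. The preimage of a point stabiliser is an edge stabiliser. That is compact, because it is closed and, by induction on distance, has finite orbits. Hence $V=\pi^{-1}(W^3)$ is compact and open. Choose $x\in O$ with $\pi(x)=y$. Since $y^nW^3y^{-n}=P_{\vtx{u}_n}\times P_{\vtx{u}_{-n}}\times W$, we have
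\begin{gather*}
V_+=\pi^{-1}(W_0\times W\times W),\qquad x^nV_-x^{-n}=\pi^{-1}(P_{\vtx{u}_n}\times W_0\times W),\\
V_{--}=\pi^{-1}(P^{(e)}\times W_0\times W).
\end{gather*}
Thus $V$ is tidy for $x$ and $s(x^{-1})=[P_{\vtx{u}_0}:P_{\vtx{u}_1}]=q$. The first coordinate of $\pi$ identifies $V_{--}/x^nV_-x^{-n}$ with $P^{(e)}/P_{\vtx{u}_n}$, which is the horosphere through $\vtx{u}_n$. This identification respects edges, and under it $V_{--}$ acts as $P^{(e)}$ and $x$ acts as $x_0$.
\end{proof}

Taking $P=\mathbb Q_p\rtimes\langle p\rangle$ yields the following.

\begin{corollary}
There is a compactly generated, simple t.d.l.c.\ group $G$ for which some $P(G,x,V)$ is virtually regular. Hence \cite[Conjecture~5.7]{Scale} is false. \hfill$\Box$
\end{corollary}

\section{Contraction groups and the fixator of a line}
\label{sec:lines}

The hypotheses and notation of \S\ref{sec:standing} apply throughout this section. It is shown first that a closed contraction group is nilpotent. Its centre is then used to show that $M$ is infinite.

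\subsection{Nilpotency of closed contraction groups}

The first result restricts end stabilisers whether or not $U_\omega$ is closed. The Sylow argument in its proof is the classical one for products of two subgroups \cite{Wielandt}. The Baer-Suzuki Theorem \cite[(39.6)]{Asch} is also used: if an element of a finite group generates a $p$-group with each of its conjugates, then its normal closure is a $p$-group.

\begin{proposition}
\label{prop:primepower}
Suppose that $U_\omega$ contains a non-trivial closed normal subgroup $A$ of $G_\omega$ whose compact subgroups are all pro-$p$. Then $q_0$ and $q_1$ are powers of $p$.
\end{proposition}
\begin{proof}
A non-trivial element of $A$ fixes $\ball(\vtx{v}_{-2n},2)$ for all large $n$. Conjugating it by a power of $x$ gives $y\in A\setminus\{1\}$ that fixes every vertex within distance $1$ of $[\vtx{v}_0,\omega)$. We claim that $y$ and $y'=kyk^{-1}$ lie in a common pro-$p$ group for every $k\in K$. Put $\xi=k.\omega$ and $A'=kAk^{-1}$. If $\xi=\omega$, then both lie in $A\cap K$.

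Suppose that $\xi\ne\omega$. Choose an edge of the line $(\omega,\xi)$ incident with the vertex where $[\vtx{v}_0,\omega)$ and $[\vtx{v}_0,\xi)$ separate, and let $I$ be its fixator. Then $y,y'\in I$. Moreover $I=I_\omega I_\xi$, because $U_\omega\cap I$ is transitive on the ends on the same side of the edge as $\xi$. Let $S$ be a Sylow pro-$p$ subgroup of $I$ containing $A\cap I$, and choose $g\in I$ with $A'\cap I\le g^{-1}Sg$. Write $g=ab$ with $a\in I_\omega$ and $b\in I_\xi$. Since $a$ normalises $A\cap I$ and $b$ normalises $A'\cap I$, both groups lie in $a^{-1}Sa$. This proves the claim.

The Baer-Suzuki Theorem, applied to the finite quotients of $K$, shows that the closed normal subgroup $N$ of $K$ generated by $y$ is pro-$p$. Since $K$ is transitive on $\partial T$, the orbit $N.\omega$ contains an end other than $\omega$. This orbit is invariant under $K\cap G_\omega$. The orbits of that group on $\partial T\setminus\{\omega\}$ are open, because it is an open subgroup of the transitive $\sigma$-compact group $G_\omega$. Hence $N.\omega$ contains all ends of some half-tree not containing $\vtx{v}_0$. The stabiliser in $N$ of the root of this half-tree is transitive on its $q_0q_1$ vertices of depth $2$. Therefore $q_0q_1$ is a power of $p$.
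\end{proof}

Three published results enter the next proof.
\begin{itemize}
\item If the fixators in $G$ of half-trees are trivial, then $G$ has a prosoluble open subgroup \cite[Corollary~1.4]{Reid}. (This depends on the classification of finite $2$-transitive groups.)
\item A t.d.l.c.\ group with a contractive automorphism has a finite subnormal series of closed subgroups in which each factor is abelian or is $F^{(-\mathbb N)}\times F^{\mathbb N}$ with $F$ a non-abelian finite simple group \cite{GW1}.
\item A locally pro-$p$ group with a contractive automorphism is nilpotent \cite[Theorem~A]{GW2}.
\end{itemize}

\begin{theorem}
\label{thm:nilpotent}
Suppose that $U_\omega$ is closed. Then $U_\omega$ is nilpotent, and there is a prime $p$ such that $q_0$ and $q_1$ are powers of $p$, all compact subgroups of $U_\omega$ are pro-$p$, and $G$ has an open pro-$p$ subgroup.
\end{theorem}
\begin{proof}
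Fixators of half-trees are trivial, and so $G$ has a prosoluble open subgroup. Every open subgroup of $F^{(-\mathbb N)}\times F^{\mathbb N}$ contains a copy of $F$. Hence no such factor occurs in $U_\omega$, and $U_\omega$ is soluble. The last non-trivial term, $D$, of its closed derived series is abelian and is the increasing union of the profinite open subgroups $D\cap G_{\vtx{v}_{-n}}$. For some prime $p$, the union $A$ of their Sylow pro-$p$ subgroups is non-trivial. Proposition~\ref{prop:primepower} applies to $A$, so that $q_0$ and $q_1$ are powers of $p$.

For each vertex $\vtx{v}$, the group $U_\omega\cap G_{\vtx{v}}$ is transitive on every level of the rooted tree $T_{\vtx{v}}$. These levels have $p$-power size, and so a Sylow pro-$p$ subgroup is transitive on each of them and hence on $\partial T_{\vtx{v}}$. By sharp transitivity, this Sylow subgroup is the whole of $U_\omega\cap G_{\vtx{v}}$. Thus all compact subgroups of $U_\omega$ are pro-$p$, and $U_\omega$ is nilpotent.

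Suppose finally that $K_n/K_{n+1}$ fails to be a $p$-group for infinitely many $n$. After conjugating and passing to a subsequence, we obtain $i\in\{0,1\}$ and elements $g_n$ that fix $\ball(\vtx{v}_{i-n},n)$ and permute the neighbours of $\vtx{v}_i$ with order not a power of $p$. An accumulation point of the $g_n$ fixes all of these nested balls, and so belongs to $U_\omega\cap G_{\vtx{v}_i}$. That group is pro-$p$, a contradiction. Hence $K_n$ is pro-$p$ for large $n$.
\end{proof}

\subsection{The fixator of a line}

Suppose that $U_\omega$ is closed and is not torsion-free. By Theorem~\ref{thm:nilpotent}, its elements of finite order form a non-trivial normal $p$-subgroup, which meets the centre. Hence
$$
Z_\xi=\{z\in Z(U_\xi)\mid z^p=1\}
$$
is non-trivial for every end $\xi$, and $gZ_\xi g^{-1}=Z_{g.\xi}$ for $g\in G$.

\begin{numba}
Let $\beta_\xi$ be the Busemann function that vanishes at $\vtx{v}_0$ and decreases towards $\xi$. Write $(\xi|\zeta)$ for the number of edges common to $[\vtx{v}_0,\xi)$ and $[\vtx{v}_0,\zeta)$. The fixed set of $z\in Z_\xi\setminus\{1\}$ is invariant under $U_\xi$, which is transitive on each horosphere. It is therefore a horoball $\{\vtx{v}\mid\beta_\xi(\vtx{v})\le h(z)\}$. Call $h(z)$ the \emph{height} of $z$. Heights are preserved under conjugation by $K$. If $h(z)\ge0$, then $z\in K_{h(z)}$ and
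\begin{equation}
\label{eq:height}
(\zeta|z.\zeta)=h(z)+2(\zeta|\xi)\qquad(\zeta\ne\xi).
\end{equation}
Renumber the line so that $Z_\omega$ has an element of height $0$. Conjugation by powers of $x$ and by $K$ then shows that $Z_\omega$ and $Z_\eta$ have elements of every even height.
\end{numba}

The proof of the next proposition plays two facts against each other. If $M$ acted on $Z_\eta$ through a finite group, then the centraliser of a single element of $Z_\omega$ in a finite quotient of $K$ would be small. At the same time, there would be elements supported on one small part of a ball, and these make the centraliser large. The comparison of orders in Step~2 is in the spirit of O'Nan's work on finite $2$-transitive groups \cite{ONan}.

\begin{proposition}
\label{prop:centre}
Suppose that $U_\omega$ is closed and is not torsion-free. Then $M$ induces an infinite group of automorphisms of $Z_\eta$.
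\end{proposition}
\begin{proof}
Suppose not. Let $C_\xi$ be the centraliser of $Z_\xi$ in $G_\xi$. Then $U_\xi\le C_\xi$, and $M\cap C_\eta$ is open in $M$. Fix $z\in Z_\omega$ with $h(z)=0$.

\medskip\noindent
\emph{Step 1. There is $c\ge1$ such that, whenever $\xi$ and $\zeta$ are opposite at $\vtx{v}$, every $g\in G$ fixing $\ball(\vtx{v},c)$ has the form $ab$ with $a\in U_\xi\cap G_{\vtx{v}}$ and $b\in C_\zeta\cap G_{\vtx{v}}$.}

It suffices to treat $(\xi,\zeta)=(\omega,\eta)$ and $\vtx{v}\in\{\vtx{v}_0,\vtx{v}_1\}$. If $g$ fixes $\ball(\vtx{v},1)$, then $g.\eta$ is opposite to $\omega$ at $\vtx{v}$. Two applications of paragraph~\ref{num:opposite} give $g=a\mu u$ with $a\in U_\omega\cap G_{\vtx{v}}$, $\mu\in M$ and $u\in U_\eta\cap G_{\vtx{v}}$. By sharp transitivity, such a product equals $1$ only if $a=\mu=u=1$. Hence the compact set
$$
(U_\omega\cap G_{\vtx{v}})\,(M\setminus C_\eta)\,(U_\eta\cap G_{\vtx{v}})
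$$
does not contain $1$, and so it misses the fixator of $\ball(\vtx{v},c)$ for some $c\ge1$. For $g$ in that fixator, take $b=\mu u$.

\medskip\noindent
\emph{Step 2. Let $m\ge1$. If $g\in K_c$ commutes with $z$ modulo $K_m$, then $g$ commutes with every element of $Z_\omega\cap K$ modulo $K_m$.}

Use bars for images in the finite group $K/K_m$, and write $\bar C_\xi$ for the image of $C_\xi\cap K$. An element of $\bar C_\eta$ that commutes with $\bar z$ also lies in $\bar z\bar C_\eta\bar z^{-1}=\bar C_{z.\eta}$. In particular,
$$
\bar C_\eta\cap\bar C_\omega\le\bar C_\eta\cap\bar C_{z.\eta}.
$$
By \eqref{eq:height}, $\eta$ and $z.\eta$ are opposite at $\vtx{v}_0$. Hence the pairs $(\eta,\omega)$ and $(\eta,z.\eta)$ lie in the same $K$-orbit. The two displayed groups therefore have the same order, and are equal.

Now write $g=ab$ with $a\in U_\omega\cap K$ and $b\in C_\eta\cap K$. Since $\bar g$ and $\bar a$ commute with $\bar z$, so does $\bar b$. Thus $\bar b\in\bar C_\eta\cap\bar C_{z.\eta}\le\bar C_\omega$, and so $\bar g\in\bar C_\omega$.

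\medskip\noindent
\emph{Step 3. There are $m\ge3$ and $f\in K_c$ such that $f$ moves $\vtx{v}_m$ and fixes every vertex of $\ball(\vtx{v}_0,m)$ outside $T_{\vtx{v}_3}$.}

Choose an even number $j\ge c+2$ and $t\in Z_\omega$ of height $j$. Let $\ell$ be given by Lemma~\ref{lem:uniform} for $r=2j+1$. Choose an even number $n\ge\max\{\ell,c\}$ and $y\in Z_\eta$ of height $n$. Put
$$
m=n+2j+1,\qquad y'=tyt^{-1},\qquad f=y^{-1}y'\in K_n.
$$
Then $y'$ is an element of $Z_{t.\eta}$ of height $n$. Equation~\eqref{eq:height} gives $(\eta|t.\eta)=j$, and then $(\eta|y'.\eta)=n+2j=m-1$. Hence $y'$ moves $\vtx{v}_m$. Since $y$ fixes $\vtx{v}_m$, it follows that $f$ moves $\vtx{v}_m$.

Every vertex outside $T_{\vtx{v}_3}$ lies on a ray $[\vtx{v}_0,\xi)$ with $i=(\xi|\eta)\le2$. It suffices to show that $f$ fixes the vertex $\vtx{u}$ on such a ray at distance $m$ from $\vtx{v}_0$. The ends $\xi$ and $\eta$ are opposite at $\vtx{v}_i$, and $t$ fixes $\ball(\vtx{v}_i,c)$ because $t\in K_j$. By Step~1, $t=ab$ with $a\in U_\xi\cap G_{\vtx{v}_i}$ and $b\in C_\eta$. Hence $y'=aya^{-1}$.

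Let $\vtx{w}$ be the vertex on $[\vtx{v}_0,\xi)$ at distance $n+2i$ from $\vtx{v}_0$. By \eqref{eq:height}, $y$ fixes $\vtx{w}$, so that both $\vtx{u}$ and $y.\vtx{u}$ lie in $\ball(\vtx{w},2j+1)$. Since $d(\vtx{v}_i,\vtx{w})=n+i\ge\ell$, the element $a$ fixes this ball. Therefore $y'.\vtx{u}=aya^{-1}.\vtx{u}=y.\vtx{u}$, and $f$ fixes $\vtx{u}$.

\medskip\noindent
\emph{Step 4. The contradiction.}

With $m$ and $f$ as in Step~3, put
$$
g=f\,(zfz^{-1})\cdots(z^{p-1}fz^{1-p})\in K_c.
$$
The vertices $z^k.\vtx{v}_1$, $0\le k<p$, are distinct, because $z$ has order $p$ and moves $\vtx{v}_1$. On $\ball(\vtx{v}_0,m)$, the factors of $g$ are therefore supported in the disjoint sets $z^k.T_{\vtx{v}_3}$, and so they commute modulo $K_m$. Conjugation by $z$ permutes them cyclically. Hence $g$ commutes with $z$ modulo $K_m$.

Choose $z'\in Z_\omega$ of height $2$. It fixes $\vtx{v}_2$ and moves $\vtx{v}_3$, so that $z'.\vtx{v}_m$ lies in $T_{\vtx{v}_1}\setminus T_{\vtx{v}_3}$ and is fixed by $g$. On the other hand, $g$ moves $\vtx{v}_m$. Thus $gz'.\vtx{v}_m\ne z'g.\vtx{v}_m$, which contradicts Step~2.
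\end{proof}

\begin{theorem}
\label{thm:line}
Let $T$ be a thick locally finite tree and let $G\le\Isom(T)$ be closed and $2$-transitive on $\partial T$. Then the fixator in $G$ of any line is infinite.
\end{theorem}
\begin{proof}
Suppose that $M$ is finite. Then $U_\omega$ is closed, by Lemma~\ref{lem:closed}, and torsion-free, by Proposition~\ref{prop:centre}. In this case \cite[Theorem~B]{CDM} provides a semisimple group $\mathbf G$ of rank one over a $p$-adic field $k$, and a homomorphism $\mathbf G(k)\to G$ under which $T$ is the Bruhat-Tits tree of $\mathbf G(k)$, up to scaling. The maximal compact subgroup of a split torus $k^\times\le\mathbf G(k)$ fixes a line and acts on the tree with finite kernel. Hence $M$ is infinite after all.
\end{proof}

\begin{corollary}
No virtually regular scale group is the stabiliser of an end in a closed group $2$-transitive on $\partial T_{q+1}$. If a scale group $P$ is such a stabiliser, then every end of $T_{q,q}$ has infinite stabiliser in the corresponding self-replicating group.
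\end{corollary}
\begin{proof}
The first claim follows directly from the theorem. The stabiliser in the second claim is isomorphic to the restriction of $M$ to $T_{\vtx{v}_0}$. Conjugation by $x$ shows that the restrictions of $M$ to the half-trees $T_{\vtx{v}_{-2n}}$ all have the same order. These half-trees increase to $T$, and so that order is infinite.
\end{proof}

The problem in \cite[\S3.5]{CDM} is stated for a group that is not known to be closed. Suppose that $G$ is \emph{boundary-Moufang}, that is, it has a conjugacy class of closed subgroups $R_\xi\le G_\xi$, $\xi\in\partial T$, with $R_\xi$ sharply transitive on $\partial T\setminus\{\xi\}$. Let $G^+$ be the abstract group that they generate. Its \emph{Hua subgroup} is $G^+_\omega\cap G^+_\eta$, which is an extension of $G^+\cap M$ by an infinite cyclic group \cite[Lemma~3.9]{CDM}.

\begin{corollary}
The Hua subgroup of a boundary-Moufang group is not virtually cyclic.
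\end{corollary}
\begin{proof}
Suppose that $G^+\cap M$ is finite. The groups $R_\xi$ have no translations, because a translation fixes two ends. The factorisation in Step~1 above then shows that $G^+\cap K_1$ is the intersection of $K_1$ with the compact set $(R_\omega\cap K)(G^+\cap M)(R_\eta\cap K)$. Hence $G^+$ is closed. It is also $2$-transitive on $\partial T$, which contradicts Theorem~\ref{thm:line}.
\end{proof}

When contraction groups are closed, Theorem~\ref{thm:line} may be applied to subtrees to give more.

\begin{corollary}
\label{cor:orbits}
If $U_\omega$ is closed, then every $M$-orbit in $\partial T\setminus\{\omega,\eta\}$ is infinite.
\end{corollary}
\begin{proof}
Suppose that an open subgroup of $M$ fixes a third end. Since $\con(x)$ is closed, $x$ has arbitrarily small tidy subgroups $V$ \cite[Theorem~3.32]{BW}. The elements of $M$ have bounded orbits under conjugation by $x$, and so $V\cap M=V_+\cap V_-$ \cite[Lemma~9]{Willis94}. Hence there is an open subgroup $M'\le M$ that is normalised by $x$ and fixes a third end. Let $\Xi$ be the set of ends fixed by $M'$ and let $N$ be the normaliser of $M'$ in $G$.

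If $u\in U_\omega$ and $u.\eta\in\Xi$, then $u$ centralises $M'$, by sharp transitivity. The same holds with $\omega$ and $\eta$ interchanged. Thus $N$ is $2$-transitive on $\Xi$, and it contains $x$. The union of the lines with both ends in $\Xi$ therefore becomes a thick locally finite tree with boundary $\Xi$ when its vertices of valency $2$ are suppressed. The action of $N$ on this tree is proper and so has closed image. The fixator of $(\omega,\eta)$ in the image is a quotient of the finite group $(N\cap M)/M'$, which contradicts Theorem~\ref{thm:line}.
\end{proof}

\section{Self-replicating groups and end stabilisers}
\label{sec:branch}

Let $G\le\Isom(T_{p+1})$ be closed and $2$-transitive on the boundary. Say that a closed self-replicating group $\Gamma\le\Isom(T_{p,p})$ \emph{comes from $G$} if the restriction of $G_\omega\cap G_{\vtx{v}}$ to $T_{\vtx{v}}$ equals $\Gamma$, for some $\omega$ and $\vtx{v}$ and some identification of $T_{\vtx{v}}$ with $T_{p,p}$. It is not assumed that $G$ is vertex-transitive. This section compares the two sides of an edge in order to show that certain groups $\Gamma$ do not come from any $G$.

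\subsection{The stabiliser of an edge}

For $E\le\Isom(T_{p,p})$, let $\St(E)$ be the fixator of level~$1$, and write its elements as tuples $(g_0,\dots,g_{p-1})$ of sections. For a string $\vtx{w}$, let $\vtx{w}*h$ be the isometry that acts as $h$ below $\vtx{w}$ and trivially elsewhere. Assume that $\Gamma$ induces a group of order $p$ on level~$1$ and has a closed normal subgroup $R$ such that:
\begin{description}
\item[(R1)] for each $\vtx{w}$ of length at least $2$, $\vtx{w}*h\in\Gamma$ if and only if $h\in R$; and
\item[(R2)] the $R$-orbits in $\partial T_{p,p}$ are the boundaries of the $p$ subtrees rooted at level~$1$.
\end{description}

For a directed edge $e=(\vtx{u},\vtx{w})$ of $T_{p+1}$, with reverse $\bar e$, let $T_e$ be the half-tree rooted at $\vtx{w}$ that does not contain $\vtx{u}$. Put $G_e=G_{\vtx{u}}\cap G_{\vtx{w}}$. Let $G_e^1$ be the fixator of $\ball(\vtx{w},1)$ and let $R_e$ be the fixator of $T_{\bar e}$. Thus $R_{\bar e}$ is the kernel of the restriction of $G_e$ to $T_e$.

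\begin{lemma}
\label{lem:edge}
Suppose that $\Gamma$ comes from $G$. For each directed edge $e$ there is an identification of $T_e$ with $T_{p,p}$ such that, with $E=G_e|_{T_e}$:
\begin{enumerate}
\item $R_e$ restricts to $R$, and $G^1_{\bar e}$ restricts to $\Gamma$;
\item $\Gamma$ is normal in $E$ with index $p$, and $E$ induces a group of order $p$ on level~$1$; and
\item $\St(E)\le\Gamma\times\dots\times\Gamma$, and $[\St(E):\St(\Gamma)]=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first edges $e$ directed away from $\omega$. If $e$ lies in $T_{\vtx{v}}$, then $T_e$ inherits an identification with $T_{p,p}$, and $(G_e\cap G_\omega)|_{T_e}=\Gamma$ by self-replication. For $d\ge2$, let $e'$ be the edge $d$ steps from $e$ towards $\omega$. Let $R_e^d$ be the restriction to $T_e$ of the fixator of $T_{e'}\setminus T_e$ in $G_e\cap G_\omega$. By (R1), $R_e^d=R$ when $e'$ lies in $T_{\vtx{v}}$. Since $G_\omega$ is transitive on the vertices of each type, it follows that $R^d_e=R^2_e$ for all $e$ and $d$. Compactness of $G_e$ gives $R_e|_{T_e}=\bigcap_dR^d_e=R_e^2$, which equals $R$ for edges of either type far enough inside $T_{\vtx{v}}$.

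Translating by $G$, we obtain for every directed edge $e=(\vtx{u},\vtx{w})$ an end $\xi$ of $T_{\bar e}$ and an identification under which $R_e$ restricts to $R$ and $G_e\cap G_\xi$ restricts to $\Gamma$. Let $\vtx{u}'$ be the neighbour of $\vtx{u}$ towards $\xi$. By (R2) for $\bar e$, the group $R_{\bar e}$ fixes $\vtx{u}'$ and is transitive on the ends beyond it. Hence
\begin{equation}
\label{eq:path}
G_e\cap G_{\vtx{u}'}=(G_e\cap G_\xi)R_{\bar e}.
\end{equation}
This group restricts to $\Gamma$, contains the kernel of restriction, and has index $p$ in $G_e$. Therefore $[E:\Gamma]=p$. The group induced by $E$ on level~$1$ then has order $p$ or $p^2$, and the order is $p$ because $p^2$ does not divide $p!$. The same conclusion for $\bar e$ shows that $G_e\cap G_{\vtx{u}'}=G_{\bar e}^1$, which is normal in $G_e$. This proves the first two claims and the index in the third.

Finally, let $\vtx{w}'$ be a child of $\vtx{w}$ in $T_e$ and put $e_1=(\vtx{w},\vtx{w}')$. The argument for \eqref{eq:path} applies to $e_1$ and the same end $\xi$. It shows that $G_{e_1}\cap G_{\vtx{u}}$ and $G_{e_1}\cap G_\xi$ have the same restriction to $T_{e_1}$, and the latter is $\Gamma$ by self-replication. Hence the sections of elements of $\St(E)$ lie in $\Gamma$.
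\end{proof}

\subsection{The Grigorchuk and Gupta-Sidki groups}

In both of the following paragraphs, $a$ is the isometry that permutes level~$1$ cyclically and has trivial sections.

\begin{numba}
\label{num:grig}
Let $p=2$ and let $\Gamma$ be the closure of the Grigorchuk group, which is generated by $a$, $b=(a,c)$, $c=(a,d)$ and $d=(1,b)$. Let $B$ and $R$ be the closed normal subgroups generated by $b$ and by $[a,b]$ respectively. The following facts are standard, see \cite[Chapter~VIII]{dlH} and \cite{BGS}:
\begin{itemize}
\item $\Gamma/R=\langle a,d\rangle\times\langle b\rangle$, with $\langle a,d\rangle$ dihedral of order $8$ and $\langle b\rangle=B/R$ of order $2$;
\item $R\times R\le R$; and
\item $(1,h)\in\Gamma$ if and only if $h\in B$.
\end{itemize}
They pass from the abstract group to its closure because the normal closure of $[a,b]$ contains the stabiliser of level~$3$.

If $\vtx{w}=ij$ has length $2$, then $\vtx{w}*h\in\Gamma$ exactly when $j*h\in B$. This forces $h\in B=R\cup bR$. It holds for $h\in R$, and it fails for $h=b$ because $d\notin B$. Induction on length now gives (R1). The group $\St(\Gamma)$ is generated by $R$ and the elements $b$, $d$ and $ada$, which fix the end $111\cdots$. Since $\St(\Gamma)$ is transitive on the ends below $1$, (R2) follows. Note also that $\St(\Gamma)/R$ is abelian.
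\end{numba}

\begin{numba}
\label{num:gupta}
Let $p$ be odd and let $\Gamma$ be the closure of the Gupta-Sidki group, which is generated by $a$ and $t=(a,a^{-1},1,\dots,1,t)$. Let $R$ be the closure of the commutator subgroup. Then $R\times\dots\times R\le R$, and $\Gamma/R\cong\mathbb F_p^2$ with basis $a,t$, see \cite{BGS,FZ}. Let $\alpha,\tau:\Gamma\to\mathbb F_p$ be the coordinates for this basis.

The group $\St(\Gamma)$ is topologically generated by the cyclic shifts of $t$. Hence the vector $(\tau(g_i))_i$ takes every value in $\mathbb F_p^p$ as $g$ ranges over $\St(\Gamma)$, and
\begin{equation}
\label{eq:gs}
\alpha(g_i)=\tau(g_{i-1})-\tau(g_{i-2})\qquad(g\in\St(\Gamma),\ i\in\mathbb Z/p\mathbb Z).
\end{equation}
If $i*h\in\Gamma$, then \eqref{eq:gs} at $i$ and at $i+1$ gives $\alpha(h)=\tau(h)=0$, that is, $h\in R$. Induction gives (R1). Condition (R2) holds because $\ker\alpha=\St(\Gamma)=R\langle t\rangle$ and $t$ fixes an end.
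\end{numba}

\begin{theorem}
\label{thm:branch}
Neither the closure of the Grigorchuk group nor the closure of any Gupta-Sidki $p$-group comes from a closed group $2$-transitive on $\partial T_{p+1}$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ comes from $G$. Fix $e=(\vtx{u},\vtx{w})$ and let $E$ be as in Lemma~\ref{lem:edge}.

\medskip\noindent
\emph{The Grigorchuk group.} Restricting to $T_e$ and to $T_{\bar e}$ in turn, and applying the lemma to both $e$ and $\bar e$, gives
$$
\St(E)/R\;\cong\;G_e^1/(R_e\times R_{\bar e})\;\cong\;\Gamma/R.
$$
The group on the right is not abelian. We show that the group on the left is.

By the lemma, $\St(E)$ is generated by $\St(\Gamma)$ and one further element of $\Gamma\times\Gamma$. By self-replication, this element may be taken to be $(1,h)$. Its commutator with $(g_0,g_1)\in\St(\Gamma)$ is $(1,[h,g_1])$, which lies in $\Gamma$ because $\Gamma$ is normal in $E$. Hence $[h,g_1]\in B$. The commutator subgroup of $\Gamma/R$ meets $B/R$ trivially, and so $[h,g_1]\in R$. Therefore $(1,[h,g_1])\in R\times R\le R$. Since $\St(\Gamma)/R$ is abelian, it follows that $\St(E)/R$ is abelian, a contradiction.

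\medskip\noindent
\emph{The Gupta-Sidki groups.} We claim that
\begin{equation}
\label{eq:sum}
\textstyle\sum_i\alpha(g_i)=0\qquad(g\in\St(E)).
\end{equation}
This holds on $\St(\Gamma)$ by \eqref{eq:gs}. After multiplying $g$ by an element of $\St(\Gamma)$, it may therefore be assumed that $\tau(g_i)=0$ for all $i$. The commutator $g^{-1}aga^{-1}$ lies in $\St(\Gamma)$ because $\Gamma$ is normal in $E$, and its sections are $g_i^{-1}g_{i-1}$. They lie in $\ker\tau$, and hence in $\ker\alpha$ by \eqref{eq:gs}. Thus the $p$ values $\alpha(g_i)$ are equal, and their sum is $0$.

By the lemma applied to $\bar e$, the group $G_e$ acts on the neighbours of $\vtx{u}$ other than $\vtx{w}$ through a surjective homomorphism $\chi_{\vtx{u}}:G_e\to\mathbb F_p$. For each neighbour $\vtx{n}$ of $\vtx{w}$, choose $k\in G_{\vtx{w}}$ with $k.\vtx{u}=\vtx{n}$ and define
$$
\chi_{\vtx{n}}(g)=\chi_{\vtx{u}}(k^{-1}gk)\qquad(g\in G_e^1).
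$$
This does not depend on $k$, because $\mathbb F_p$ is abelian. Hence $G_{\vtx{w}}$ permutes the homomorphisms $\chi_{\vtx{n}}$ in the same way as it permutes the neighbours.

If $\vtx{n}$ is the vertex $i$ of $T_e$, then $\chi_{\vtx{n}}$ and $g\mapsto\alpha(g_i)$ have the same kernel, and so differ by a non-zero scalar. The scalar is independent of $i$, as is seen by conjugating with an element of $G_e$ that restricts to $a$. Equation~\eqref{eq:sum} therefore says that $\sum_{\vtx{n}\ne\vtx{u}}\chi_{\vtx{n}}=0$. Conjugating by $G_{\vtx{w}}$, the sum vanishes whichever neighbour is omitted, and it follows that all the $\chi_{\vtx{n}}$ are equal. However, an element of $G_e^1$ restricting to $t$ has $\alpha(g_0)=1$ and $\alpha(g_1)=-1$. These values differ because $p$ is odd, a contradiction.
\end{proof}

Proposition~\ref{prop:primepower} and Theorems~\ref{thm:nilpotent}, \ref{thm:line} and~\ref{thm:branch} are necessary conditions only, and the description of all end stabilisers asked for in \cite[Question~5.2]{Scale} remains open. It remains open even when contraction groups are closed, where the natural candidate for an answer is suggested by \cite{CDM,CG}.

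\begin{question}
Let $G$ be as in \S\ref{sec:standing}, with $U_\omega$ closed. Is the closed group generated by the $U_\xi$ a rank one simple algebraic group over a local field, modulo its centre?
\end{question}

By Theorem~\ref{thm:nilpotent} and the results just cited, the case left to decide is that of a non-abelian nilpotent group $U_\omega$ containing elements of order $p$.

In Theorem~\ref{thm:simple}, the subgroup $V_+\cap V_-$ is infinite even when $P$ is virtually regular, and the tree representation has a large compact kernel. For the groups in Theorem~\ref{thm:line} and a translation $x$, the subgroup $V_+\cap V_-$ is open in $M$, and so is infinite too. The following weaker form of Willis's conjecture is thus consistent with both results.

\begin{question}
Let $G$ be a compactly generated, topologically simple t.d.l.c.\ group, and let $V$ be tidy for an element $x$ with $s(x^{-1})>1$. Must $V_+\cap V_-$ be infinite?
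\end{question}

\end{document}
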